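\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal I^s}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W_{s,2/s}}
\newcommand{\T}{\mathcal T}
\newcommand{\Nn}{\mathcal N}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Limits of conformal immersions]{Limits of conformal immersions under fractional curvature bounds of any order and size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study weak $W^{1,2}$-limits of conformal immersions of a planar domain into $\R^m$ whose tangent planes are bounded in $W^{s,2/s}$. For $s>\frac12$, $m=3$ and a small bound, Schikorra showed that such a limit is constant or an immersion almost everywhere. We prove this for every $s\in(0,1)$, every $m$ and every finite bound. The conformal factor of the limit is the sum of finitely many logarithms, coming from branch points, and a function in $W^{2s,1/s}_{loc}$. The order $2s$ is optimal.

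For embeddings, the hypothesis can be replaced by a bound on a scale-invariant tangent-point energy. A nonconstant limit is then injective and unbranched.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Consider a conformal immersion $\Phi$ of a connected open set $\Omega\subset\R^2=\C$ into $\R^m$, $m\ge3$. This means that
\begin{equation}\label{conf}
\partial_\alpha\Phi=e^\lambda e_\alpha,\quad\alpha=1,2,
\end{equation}
with $(e_1,e_2)$ orthonormal. Let $P=e_1\otimes e_1+e_2\otimes e_2$ be the projection onto the tangent plane, and for $s\in(0,1)$ set
\[
\W(\Phi;\Omega):=2^{-1/s}\int_\Omega\int_\Omega\frac{|P(x)-P(y)|^{2/s}}{|x-y|^4}\,dx\,dy.
\]
If $m=3$ and $u$ is the unit normal, then $|P(x)-P(y)|^2=2|u(x)\wedge u(y)|^2$, so this is the fractional normal curvature energy of \cite{Sch}.

When $\int|\nabla P|^2$ is small, a weak limit of conformal immersions is constant or again an immersion. This goes back to Toro \cite{To}, M\"uller and \v Sver\'ak \cite{MS} and H\'elein \cite[Theorem 5.1.1]{He}. Larger energies lead to branch points, see \cite{KL}. Below this order of differentiability, the best result we know is the following.

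\begin{theorem}[Schikorra \cite{Sch}]\label{old}
Let $s\in(\frac12,1)$ and let $B$ be a disc. Suppose that smooth conformal immersions $\Phi_k:\overline B\to\R^3$ converge weakly in $W^{1,2}$ to a nonconstant map $\Phi$, and that $\sup_k\W(\Phi_k;B)$ is sufficiently small. Then \eqref{conf} holds a.e.\ with $\lambda\in W^{1,2}_{loc}(B)$ and $e_\alpha\in W^{s,2/s}_{loc}(B)$.
\end{theorem}

We remove the restrictions on $s$, on $m$ and on the size of the energy. Let $\I(\Omega)$ be the class of maps $\Phi\in W^{1,2}_{loc}(\Omega,\R^m)$ which satisfy \eqref{conf} a.e.\ with $\lambda,e_1,e_2\in W^{s,2/s}_{loc}(\Omega)$. It contains all smooth conformal immersions.

\begin{theorem}\label{main}
For every $s\in(0,1)$ and $m\ge3$ there is $\eps>0$ with the following property. Let $\Phi_k\in\I(\Omega)$ converge weakly to $\Phi$ in $W^{1,2}(\Omega,\R^m)$, and assume
\[
\Lambda:=\sup_k\W(\Phi_k;\Omega)<\infty.
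\]
Then $\Phi$ is constant or a conformal immersion almost everywhere. In the second case there are a subsequence and a set $S$ of at most $\Lambda/\eps$ points such that:
\begin{enumerate}
\item $\Phi\in\I(\Omega\setminus S)$. Locally in $\Omega\setminus S$ we have $\Phi_k\to\Phi$ in $W^{1,q}$ for all $q<\infty$, $e_{\alpha;k}\rightharpoonup e_\alpha$ in $W^{s,2/s}$, and $\lambda_k\rightharpoonup\lambda$ in $W^{2s,1/s}$.
\item There are integers $n_y\ge0$ such that
\[
\lambda-\sum_{y\in S}n_y\log|\cdot-y|\in W^{2s,1/s}_{loc}(\Omega).
\]
\end{enumerate}
In particular $S=\emptyset$ if $\Lambda<\eps$.
\end{theorem}

The space $W^{2s,1/s}$ equals $W^{1,2}$ for $s=\frac12$ and is locally strictly smaller for $s>\frac12$. So Theorem~\ref{old} holds verbatim at $s=\frac12$, and its conclusion improves for $s>\frac12$.

The energy $\W$ depends on the parametrization. The stated aim of \cite{Sch}, left open there, was to replace it by a geometric energy such as the scale-invariant tangent-point energy
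\begin{gather*}
\T_p(\Phi;U):=\int_U\int_UK(x,y)\,dx\,dy,\\
K(x,y):=\frac{|(I-P(x))(\Phi(y)-\Phi(x))|^p}{|\Phi(y)-\Phi(x)|^{p+4}}\,e^{2\lambda(x)+2\lambda(y)}.
\end{gather*}
For an embedding, by which we mean an injective immersion, $\T_p$ depends only on the image. Up to a constant, $\T_4$ is the integral of the fourth power of the inverse tangent-point radius. This is the critical exponent excluded in \cite{SM}.

\begin{theorem}\label{tp}
Let $p\in(2,\infty)$ and $s=2/p$. Let $\Phi_k:\Omega\to\R^m$ be smooth conformal embeddings which converge weakly to $\Phi$ in $W^{1,2}(\Omega,\R^m)$, and assume $\sup_k\T_p(\Phi_k;\Omega)<\infty$. Then either $\Phi$ is constant, or $\Phi\in\I(\Omega)$ is continuous and injective and $\lambda\in W^{2s,1/s}_{loc}(\Omega)$. In the second case, a subsequence converges as in Theorem~\ref{main}(1) outside a finite set.
\end{theorem}

The regularity of $\lambda$ in Theorem~\ref{main} is sharp, however small the energy.

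\begin{theorem}\label{sharp}
For every $s\in(0,1)$ and $\eps>0$ there are smooth conformal embeddings $\Phi_k:\overline{B_1}\to\R^3$ with $\W(\Phi_k;B_1)<\eps$ which converge weakly in $W^{1,2}$ to a nonconstant map with
\[
\lambda\notin L^\infty(B_{1/2}),\qquad \lambda\notin W^{\sigma,1}(B_{1/2})\quad\text{for all }\sigma>2s.
\]
\end{theorem}

We add three comments.
\begin{itemize}
\item The conclusion $\lambda\in W^{1,2}_{loc}$ of Theorem~\ref{old} thus holds exactly for $s\ge\frac12$. The failure of an $L^\infty$-bound was expected in \cite{Sch}.
\item Branch points do occur in Theorem~\ref{main}. If $E$ is Enneper's surface, the maps $k^{-3}E(kz)$ have bounded energy on $B_1$ and converge to a triple cover of a disc. We do not compute the best threshold below which branching is impossible.
\item Injectivity of $\Phi_k$ is used in the proof of Theorem~\ref{tp}. We make no claim about $\T_p$ for general immersions.
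\end{itemize}

The proof of Theorem~\ref{old} relies on Coulomb frames and Wente's inequality, which bound $\nabla\lambda$ in $L^2$. By Theorem~\ref{sharp} this cannot work for $s<\frac12$. We use instead a frame $\zeta$ with no gauge condition and write $\sqrt2\,\partial_z\Phi=e^w\zeta$. On discs where $w$ oscillates little, $w$ is almost holomorphic and $\Delta\Re w$ is quadratically small. The main step is to show that $w$ stays almost holomorphic when its oscillation is arbitrarily large. A Harnack inequality for $\lambda$ follows, and it yields the dichotomy.

Several earlier works are close to parts of this argument. BMO estimates for conformal factors of chord-arc surfaces with small constant are due to Semmes \cite{Se}, see also \cite{BZ}. For planar quasiconformal maps $f$ with Beltrami coefficient of critical fractional order $s>\frac12$, the regularity of $\log\partial_zf$ is studied in \cite{BCO}. Our quadratic estimate is a relative of the commutator estimate in \cite{CDS}. Cartan's equations for $C^0\cap H^{1/2}$ frames are treated in \cite{NN}, and liftings of fractional Sobolev maps in \cite{BBM,BC}. Our rescaling arguments are of Zalcman's type \cite{Za}. A counterpart of Theorem~\ref{tp} for curves is in \cite{BRSV}, and self-avoidance for a different, M\"obius-invariant, energy is in \cite{KM}.

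Section~\ref{s:ing} states the technical results. From them we deduce Theorems~\ref{main} and~\ref{tp} in Sections~\ref{s:main} and~\ref{s:tp}. They are proved in Sections~\ref{s:lift}--\ref{s:branch}, and Section~\ref{s:ex} contains the examples. The appendix lists the standard facts that we use.

\section{Main technical ingredients}\label{s:ing}
Throughout, $p=2/s>2$ and $B_r=B(0,r)$. For a disc $D$, we write $tD$ for the concentric disc with $t$ times the radius. The mean of $f$ over $D$ is $f_D$, and
\[
[f]_U:=\Big(\int_U\int_U\frac{|f(x)-f(y)|^p}{|x-y|^4}\,dx\,dy\Big)^{1/p},\qquad
\omega_q(f,D):=\Big(\fint_D|f-f_D|^q\Big)^{1/q}.
\]
Both quantities are scale invariant. We fix a radial mollifier $\varphi\in C_c^\infty(B_1)$ and put $\varphi_t=t^{-2}\varphi(\cdot/t)$. Constants may depend on $s$, $m$ and the index $n$ introduced below. Labels (A1)--(A5) refer to the appendix.

With the bilinear dot product on $\C^m$, let
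\[
\V:=\{\xi\in\C^m:\ \xi\cdot\xi=0,\ |\xi|=1\}.
\]
For $\xi=(e_1-ie_2)/\sqrt2\in\V$, equation \eqref{conf} reads $\sqrt2\,\partial_z\Phi=e^\lambda\xi$. We call $\zeta\in\V$ a \emph{frame} of a plane if $\Re\zeta$ and $\Im\zeta$ span it.

\begin{proposition}\label{lift}
There is $\eps_0>0$ such that the following holds. Let $P$ map a disc $D$ to the orthogonal projections of rank two, with $[P]_D\le\eps_0$. Then $P$ has a frame $\zeta$ on $\frac12D$ with $[\zeta]_{D/2}\le C[P]_D$.

Let $z_0$ be the centre of $D$, and let $U$ be $\frac12D$ or $\frac12D\setminus\{z_0\}$. If $P$ is the tangent plane of $\Phi\in\I(U)$, then $\zeta$ can be chosen so that
\begin{equation}\label{rep}
\sqrt2\,\partial_z\Phi=(z-z_0)^ne^w\zeta,\qquad w\in W^{s,p}_{loc}(U,\C),\quad n\in\Z,
\end{equation}
with $n=0$ if $U=\frac12D$.
\end{proposition}

Since $\partial_{\bar z}\partial_z\Phi$ is real, \eqref{rep} shows that $F=e^w\zeta$ satisfies
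\begin{equation}\label{eq}
\int F\,\psi_{\bar z}=\int\bar F\,(\kappa\psi)_z,\qquad \kappa:=\Big(\frac{\bar z-\bar z_0}{z-z_0}\Big)^n,
\end{equation}
for $\psi\in C_c^\infty(U)$. A \emph{solution of index $n$} on a disc $D$ is a pair $w\in W^{s,p}(D,\C)$, $\zeta\in W^{s,p}(D,\V)$ for which \eqref{eq} holds for some $z_0\in\C$ and all $\psi\in C_c^\infty(D)$. This notion is invariant under translations, dilations, and $(w,\zeta)\mapsto(w-c,e^{i\Im c}\zeta)$.

The real part of $w$ has twice as many derivatives as one would expect.

\begin{proposition}\label{double}
If $(w,\zeta)$ is a solution on $B_1$ with $[w]_{B_1}+[\zeta]_{B_1}\le A$, then
\[
\|\Re w\|_{W^{2s,1/s}(B_{1/4})}\le C(A)+C\|\Re w\|_{L^1(B_1)}.
\]
\end{proposition}

The central estimate requires no bound on $[w]$.

\begin{proposition}\label{key}
There is $a_0\in(0,1)$ such that the following holds. Let $(w,\zeta)$ be a solution on $D$, let $[\zeta]_D\le a$ with $0<a\le a_0$, and put $L=\omega_1(\Re w,D)$. Then $w=h+\beta+g$ on $\frac12D$, where $h$ is holomorphic and
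\[
\|\beta\|_{L^\infty(D/2)}+[\beta]_{D/2}+[g]_{D/2}\le C(a+\sqrt a\,L),\qquad\fint_{D/2}|g|\le Ca.
\]
Moreover, $[w]_{D/4}\le C(a+L)$.
\end{proposition}

\begin{corollary}\label{blow}
Let $(w_k,\zeta_k)$ be solutions of the same index on $D$, and let $N_k>0$. Suppose that $[\zeta_k]_D/\min\{1,N_k\}\to0$ and $\omega_1(\Re w_k,D)\le CN_k$. After subtracting constants, a subsequence of $w_k/N_k$ converges strongly in $W^{s,p}(\frac14D)$ to a holomorphic function.
\end{corollary}
\begin{proof}
Take $a=[\zeta_k]_D+\min\{1,N_k\}/k$. Then $[\beta_k+g_k]_{D/2}=o(N_k)$ and $\omega_1(\Re h_k,\frac12D)\le CN_k$. So $h_k/N_k$ is precompact modulo constants in $C^1(\overline{D/4})$.
\end{proof}

Collapsing is governed by a Harnack inequality.

\begin{proposition}\label{harnack}
There is $a_1\in(0,a_0]$ such that the following holds. Let $(w,\zeta)$ be a solution of index $0$ on $B_1$ with $[\zeta]_{B_1}\le a_1$, and suppose that $\lambda=\Re w$ satisfies $\int_{B_1}e^{2\lambda}\le1$. Then for every $E\subset B_{1/16}$ of positive measure,
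\[
\int_{B_{1/8}}|\lambda|\le\frac C{|E|}\Big(1+\int_E|\lambda|\Big).
\]
\end{proposition}

Finally, isolated singularities are branch points.

\begin{proposition}\label{branch}
Let $\Phi\in W^{1,2}(B_1)\cap\I(B_1\setminus\{0\})$ with $[P]_{B_1}<\infty$. Then on a neighbourhood of $0$ we have $\sqrt2\,\partial_z\Phi=z^ne^w\zeta$, with an integer $n\ge0$, with $w,\zeta\in W^{s,p}$, and with $\Re w\in W^{2s,1/s}$.

The function $H(r)=r^{n+1}\exp((\Re w)_{B_r})$ is continuous and tends to $0$ with $r$. Every sequence $r\to0$ has a subsequence along which, for some $\zeta_\infty\in\V$,
\begin{equation}\label{tangent}
\frac{\Phi(rz)-\Phi(0)}{H(r)}\to\frac{\sqrt2}{n+1}\Re(z^{n+1}\zeta_\infty)\quad\text{in }W^{1,4}_{loc}(\C).
\end{equation}
The conformal factors converge in $L^1_{loc}(\C)$.
\end{proposition}

\section{Limits of conformal maps: Proof of Theorem~\ref{main}}\label{s:main}
Fix $\eps_1\le\eps_0$ so small that $[P]_D\le\eps_1$ implies $[\zeta]_{D/2}\le a_1$ in Proposition~\ref{lift}.

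\begin{lemma}\label{local}
Let $\Phi_k\in\I(B_4)$ converge weakly to $\Phi$ in $W^{1,2}(B_4)$, with $[P_k]_{B_4}\le\eps_1$. Then on $B_{1/128}$ either $\Phi$ is constant, or $\Phi\in\I$ and the convergences of Theorem~\ref{main}(1) hold.
\end{lemma}
\begin{proof}
Dividing by a constant, we may assume $\int_{B_1}e^{2\lambda_k}\le1$. Proposition~\ref{lift} gives solutions $(w_k,\zeta_k)$ of index $0$ on $B_1$ with $\Re w_k=\lambda_k$.

Suppose that $\Phi$ is not constant on $B_{1/128}$. Then $\int_{B_{1/16}}e^{\lambda_k}\ge c>0$ for large $k$. The set $E_k=B_{1/16}\cap\{\lambda_k>-A\}$ satisfies $c\le e^{-A}+|E_k|^{1/2}$. For a large fixed $A$, therefore, $|E_k|$ is bounded below and $\int_{E_k}|\lambda_k|$ is bounded above. By Proposition~\ref{harnack}, $\lambda_k$ is bounded in $L^1(B_{1/8})$.

After adding multiples of $2\pi i$, Proposition~\ref{key} bounds $w_k$ in $W^{s,p}(B_{1/32})$. Hence $\xi_k=e^{i\Im w_k}\zeta_k$ is bounded there too, and Proposition~\ref{double} bounds $\lambda_k$ in $W^{2s,1/s}(B_{1/128})$. By (A1), along a subsequence $\lambda_k$, $\xi_k$ and $e^{\lambda_k}\xi_k$ converge in every $L^q$, $q<\infty$. The limits satisfy $\sqrt2\,\partial_z\Phi=e^\lambda\xi$. They are thus determined by $\Phi$, so the whole sequence converges.
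\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Along a subsequence, the measures
\[
\nu_k:=\Big(\int_\Omega\frac{|P_k(x)-P_k(y)|^p}{|x-y|^4}\,dy\Big)dx
\]
converge weakly to a measure $\nu$ of mass at most $2^{1/s}\Lambda$. Let $S=\{x:\nu(\{x\})\ge\eps_1^p\}$ and $\eps=2^{-1/s}\eps_1^p$. Each $x\notin S$ is the centre of a disc $D$ with $\nu(\overline D)<\eps_1^p$. Then $[P_k]_D\le\eps_1$ for large $k$, and Lemma~\ref{local} applies.

The points near which $\Phi$ is constant, and those near which $\Phi\in\I$, thus form two disjoint open sets covering $\Omega\setminus S$. Since $\Omega\setminus S$ is connected, either $\Phi$ is constant or (1) holds. In the latter case $[P]_\Omega<\infty$ by Fatou's lemma, and (2) follows from Proposition~\ref{branch}.
\end{proof}

\section{Limits of embeddings: Proof of Theorem~\ref{tp}}\label{s:tp}
Write $\T=\T_p$ and $\Nn(U)=[\lambda]_U+[\xi]_U$. We first compare the two energies on discs where $\Nn$ is small.

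\begin{lemma}\label{compare}
There is $\delta_0>0$ such that every smooth conformal embedding of a disc $D$ with $\Nn(D)\le\delta_0$ satisfies $[P]_{D/64}^p\le C\,\T(\Phi;D)$.
\end{lemma}
\begin{proof}
We claim that if $B(x,8t)\subset D$, then
\begin{equation}\label{oscK}
\omega_1(P,B(x,t))^p\le C\int_{B(x,t)}\int_{D\cap\{2t<|y'-y|<6t\}}K(y,y')\,dy'\,dy.
\end{equation}
Normalize so that $x=0$, $t=1$, $\Phi(0)=0$ and $\lambda_{B_8}=0$. By (A1) and Morrey's inequality, $\Phi$ is uniformly $C\delta_0$-close on $B_8$ to a linear isometry.

Take $y_0,y_1,y_2$ in the unit discs centred at $4$, $4i$, $-4$. For small $\delta_0$ the points $\Phi(y_j)$ form a uniformly nondegenerate triangle. Let $\Pi$ be the projection onto the linear plane parallel to it. For $y\in B_1$,
\begin{align*}
|P(y)-\Pi|=\sqrt2\,|(I-P(y))\Pi|&\le C\sum_j|(I-P(y))(\Phi(y_j)-\Phi(y))|\\
&\le C\sum_jK(y,y_j)^{1/p}e^{-2(\lambda(y)+\lambda(y_j))/p}.
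\end{align*}
Averaging over $y,y_0,y_1,y_2$ and using H\"older's inequality and (A1) gives \eqref{oscK}. Now integrate \eqref{oscK} against $t^{-3}dx\,dt$ over all $B(x,t)\subset\frac18D$, and apply Fubini's theorem and (A2).
\end{proof}

The next lemma expresses self-repulsion.

\begin{lemma}\label{repel}
Let $U$ be an open subset of $\C$, or a disjoint union of two such sets. Let $\Psi_k$ be smooth conformal embeddings of open sets exhausting $U$, converging locally uniformly to $\Psi$, with $\lambda_k$ bounded in $L^1_{loc}$. Assume that $\T(\Psi_k;U')\to0$ for all $U'\Subset U$, and that each point is the centre of a disc $D$ with $\Nn_k(D)\le\delta_0$ for large $k$.

Then $\lambda_k$ and $\xi_k$ converge strongly in $W^{s,p}_{loc}$, and $\Psi$ is a smooth conformal embedding of $U$ into a single affine plane.
\end{lemma}
\begin{proof}
By Lemma~\ref{compare}, $[P_k]\to0$ near each point. Apply Proposition~\ref{lift} and Corollary~\ref{blow} with $N_k=1$. Locally and along subsequences, $e^{\lambda_k}\xi_k=e^{w_k}\zeta_k$, where $w_k$ converges strongly in $W^{s,p}$ to a holomorphic function and $\zeta_k$ to a constant. This gives the strong convergence and shows that $\Psi$ is a smooth conformal immersion. By Fatou's lemma, $(I-P(x))(\Psi(y)-\Psi(x))=0$ for all $x,y\in U$. So the image lies in one plane.

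Suppose that $\Psi(x)=\Psi(y)$ with $x\ne y$. Choose a closed disc $\overline D\not\ni x$ centred at $y$ on which $\Psi$ is injective. Let $y_k$ minimize $|\Psi_k-\Psi_k(x)|$ on $\overline D$, and let $h_k$ be the minimum. Then $h_k\to0$ and $y_k\to y$. Also $h_k>0$, because $\Psi_k$ is injective.

The function $t\mapsto t\exp((\lambda_k)_{B(x,t)})$ is continuous and tends to $0$ with $t$. For fixed $t$ it has a positive limit as $k\to\infty$. Hence it takes the value $h_k$ at some $t_k\to0$. Define $t_k'$ in the same way with $y_k$ in place of $x$. By strong convergence, $\Nn_k(B(x,Rt_k))$ and $\Nn_k(B(y_k,Rt_k'))$ tend to $0$ for each $R$. So along a subsequence, in $W^{1,4}_{loc}(\C)$,
\[
\frac{\Psi_k(x+t_kz)-\Psi_k(x)}{h_k}\to A_1z,\qquad
\frac{\Psi_k(y_k+t_k'z)-\Psi_k(x)}{h_k}\to v+A_2z,
\]
where $A_1,A_2$ are linear isometries and $|v|=1$. The choice of $y_k$ gives $|v+A_2z|\ge1$ for all $z$, so $v$ is orthogonal to the range of $A_2$. But $\T$ is scale invariant, so Fatou's lemma puts $A_1z-v-A_2z'$ in that range for all $z,z'$. Taking $z=z'=0$ gives a contradiction.
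\end{proof}

This yields a distortion estimate in the spirit of Koebe's theorem.

\begin{lemma}\label{koebe}
There are $\eps_2,\theta>0$ such that every smooth conformal embedding of a disc $D$ with $\T(\Phi;D)\le\eps_2$ satisfies
\[
\Nn(\theta D)\le\delta_0,\qquad[P]^p_{\theta D}\le C\,\T(\Phi;D).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{compare} it suffices to prove the first inequality. We may assume $D=B_1$ and smoothness up to the boundary. Let
\[
\rho(x)=\max\{r\le1-|x|:\ \Nn(B(x,r))\le\delta_0\}.
\]
This function is $1$-Lipschitz and positive in $B_1$. If the claim fails, there are $\Phi_k$ with $\T(\Phi_k;B_1)\to0$ and $\sigma_k:=\rho_k(0)^{1/2}\to0$.

Let $y_k$ minimize $\rho_k(y)+\sigma_k|y|$, and put $r_k=\rho_k(y_k)$. Then $y_k\to0$ and $r_k\to0$, so $\Nn_k(B(y_k,r_k))=\delta_0$. Moreover $\rho_k(y_k+r_kz)\ge r_k(1-\sigma_k|z|)$. Set
\[
\Psi_k(z)=c_k\big(\Phi_k(y_k+r_kz)-\Phi_k(y_k)\big),
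\]
with $c_k>0$ chosen so that the conformal factor has mean zero on $B_1$. For each $z$ and large $k$, these maps satisfy $\Nn_k(B(z,\frac12))\le\delta_0$. By (A1) and (A3), a subsequence satisfies the assumptions of Lemma~\ref{repel} on $\C$. The limit is an injective conformal map of $\C$ into a plane, hence affine. Strong convergence now gives $\Nn_k(B_1)\to0$ for $\Psi_k$, whereas $\Nn_k(B_1)=\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tp}]
Let $\nu$ be a weak subsequential limit of the measures $(\int_\Omega K_k(x,y)\,dy)\,dx$. By Lemma~\ref{koebe}, every point outside a finite set $S$ of atoms of $\nu$ is the centre of a disc $D$ with $[P_k]_D\le\eps_1$ for large $k$. As in Section~\ref{s:main}, either $\Phi$ is constant or Theorem~\ref{main}(1) holds. Assume the latter.

Let $x\in\Omega$, and note that $\nu(\overline{B(x,r)}\setminus\{x\})\to0$ as $r\to0$. Apply Lemma~\ref{koebe} on the discs $B(y,\frac12|y-x|)$. With the annuli $Q_j$ of (A3), Fatou's lemma and (A3) give, for large $j$,
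\[
[P]^p_{x+Q_j}\le C\,\nu(\{2^{-j-2}\le|z-x|\le2^{-j+2}\}).
\]
Summing and using (A3) again, we find that $[P]$ is finite near $x$. So Proposition~\ref{branch} applies at every $x$, with an index $n_x\ge0$. In particular $\Phi$ is continuous. It remains to exclude $n_x\ge1$ and double points.

Suppose that $n_x\ge1$. Take $r_l\to0$ as in \eqref{tangent}, and $R_l\to\infty$ with $R_lr_l\to0$. On $\{1/R_l<|z|<R_l\}$ consider
\[
\Psi_l(z)=\big(\Phi_{k_l}(x+r_lz)-\Phi(x)\big)/H(r_l).
\]
If $k_l$ grows fast enough, then on $\C^*=\C\setminus\{0\}$ these maps converge locally uniformly to the limit in \eqref{tangent}, their conformal factors are bounded in $L^1_{loc}$, and their energies are at most $\nu(\overline{B(x,R_lr_l)}\setminus\{x\})+1/l$. Lemma~\ref{koebe} supplies the last hypothesis of Lemma~\ref{repel}. Hence $\Re(z^{n_x+1}\zeta_\infty)$ is injective on $\C^*$, which is false. So all indices vanish.

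Suppose that $\Phi(x)=\Phi(y)$ with $x\ne y$. Rescale in the same way at both points, choosing the radii so that the two values of $H$ agree. Lemma~\ref{repel} now applies on two disjoint copies of $\C^*$. The two limits are linear isometries onto the same plane, and this contradicts injectivity.
\end{proof}

\section{Construction of frames: Proof of Proposition~\ref{lift}}\label{s:lift}
Let $D=B_1$. For $x\in B_{1/2}$ and $j\ge2$ put $a_j(x)=\omega_1(P,B(x,2^{-j}))$, and put $a_1=[P]_{B_1}$. Then $a_j\le C\eps_0$. By (A2), the numbers $b_j=2^{js}\|a_j\|_{L^p(B_{1/2})}$ satisfy $\|b\|_{\ell^p}\le C[P]_{B_1}$.

Let $P_j(x)$ be the nearest point of the Grassmannian to $P*\varphi_{2^{-j}}(x)$ for $j\ge2$, and let $P_1$ be the nearest point to $P_{B_1}$. Then
\[
|P_{j+1}-P_j|+2^{-j}\big(|\nabla P_j|+|\nabla P_{j+1}|\big)\le Ca_j.
\]
For nearby projections $P',P''$, let $R(P'',P')$ be the orthogonal polar factor of $P''P'+(I-P'')(I-P')$, as in \cite{Ka}. It is smooth, it maps the range of $P'$ onto that of $P''$, and $R(P',P')=I$.

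Take a constant frame $\zeta_1$ of $P_1$ and set $\zeta_{j+1}=R(P_{j+1},P_j)\zeta_j$. Since $R$ is an isometry,
\[
|\zeta_{j+1}-\zeta_j|\le Ca_j,\qquad|\nabla\zeta_{j+1}|\le|\nabla\zeta_j|+C2^ja_j.
\]
So $\zeta_j$ converges in $L^p$ to a frame $\zeta$ of $P$. For $|h|\le2^{1-j}$, with the left-hand norm taken over $B_{1/2}\cap(B_{1/2}-h)$,
\[
\|\zeta(\cdot+h)-\zeta\|_p\le2\|\zeta-\zeta_j\|_p+|h|\,\|\nabla\zeta_j\|_p\le C2^{-js}\sum_i2^{-|i-j|\min\{s,1-s\}}b_i.
\]
Young's inequality for sequences gives $[\zeta]_{B_{1/2}}\le C\|b\|_{\ell^p}$.

Now let $\Phi\in\I(U)$. At almost every point, $\xi$ is a unimodular multiple of $\zeta$ or of $\bar\zeta$. The function $|\xi\cdot\bar\zeta|\in W^{s,p}_{loc}(U)$ takes values in $\{0,1\}$, so it is constant by (A5). Replacing $\zeta$ by $\bar\zeta$ if necessary, we may assume that it is $1$. By (A5), locally $\xi\cdot\bar\zeta=e^{i\vartheta}$, with $\vartheta\in W^{s,p}$ unique up to a constant in $2\pi\Z$. Let $2\pi n$ be the monodromy of $\vartheta$ around $z_0$. Then $w=\lambda+i\vartheta-n\log(z-z_0)$ is single-valued and satisfies \eqref{rep}. \qed

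\section{A quadratic estimate: Proof of Proposition~\ref{double}}
\begin{lemma}\label{quad}
Let $(w,\zeta)$ be a solution on a disc $D$ of radius $t$, with $[w]_D\le A$. Write $\omega(f)=\omega_8(f,D)$. Then for $\psi\in C_c^\infty(D)$,
\begin{align}
\Big|\int w\,\psi_{\bar z}\Big|&\le C(A)\,t^2\|\nabla\psi\|_\infty\big(\omega(w)^2+\omega(\zeta)\big),\label{q1}\\
\Big|\int\Re w\,\Delta\psi\Big|&\le C(A)\,t^2\|\nabla^2\psi\|_\infty\big(\omega(w)^2+\omega(\zeta)^2\big).\label{q2}
\end{align}
\end{lemma}
\begin{proof}
We may assume $t=1$ and $w_D=0$. Let $\zeta_0\in\V$ be nearest to $\zeta_D$ and put $v=\zeta-\zeta_0$. Then $\|v\|_{L^8}\le C\omega(\zeta)$. Because $\zeta,\zeta_0\in\V$,
\[
\zeta\cdot\zeta_0=-\tfrac12v\cdot v,\qquad\Re(v\cdot\bar\zeta_0)=-\tfrac12|v|^2.
\]
Hence $F=e^w\zeta$ satisfies
\[
F\cdot\bar\zeta_0=1+w+v\cdot\bar\zeta_0+R_1,\qquad\bar F\cdot\bar\zeta_0=R_2,\qquad|R_j|\le Ce^{|w|}(|w|^2+|v|^2).
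\]
By (A1), $\|R_j\|_{L^3}\le C(A)(\omega(w)^2+\omega(\zeta)^2)$. Since $|\nabla\kappa|\le C/|z-z_0|$, we also have $\|(\kappa\psi)_z\|_{L^{3/2}}\le C\|\nabla\psi\|_\infty$. Taking the product of \eqref{eq} with $\bar\zeta_0$ yields
\[
\Big|\int(w+v\cdot\bar\zeta_0)\,\psi_{\bar z}\Big|\le C(A)\|\nabla\psi\|_\infty\big(\omega(w)^2+\omega(\zeta)^2\big).
\]
This implies \eqref{q1}, as $\omega(\zeta)\le2$. For \eqref{q2} we may assume that $\psi$ is real. Replace $\psi$ by $4\psi_z$ in the last inequality and take the real part of the integral. The term $\Re(v\cdot\bar\zeta_0)$ is quadratic, which gives \eqref{q2}.
\end{proof}

Fix $\chi\in C_c^\infty(B_{3/4})$ with $\chi=1$ on $B_{1/2}$.

\begin{proof}[Proof of Proposition~\ref{double}]
Let $T=\chi\Delta\Re w$ and $t<\frac18$. Then $T*\varphi_t$ vanishes outside $B_{7/8}$. For $x\in B_{7/8}$, \eqref{q2} with $\psi=\chi\varphi_t(x-\cdot)$ gives
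\[
t^2|T*\varphi_t(x)|\le C(A)\big(\omega_8(w,B(x,t))^2+\omega_8(\zeta,B(x,t))^2\big).
\]
Raise this to the power $1/s=p/2$ and integrate against $t^{-3}dx\,dt$. By (A2) and (A4), $T$ is bounded in $B^{2s-2}_{1/s,1/s}$, and its Newtonian potential is bounded in $W^{2s,1/s}(B_1)$. This potential differs from $\Re w$ by a harmonic function on $B_{1/2}$, and the claim follows.
\end{proof}

The same argument gives Proposition~\ref{key} for small $w$.

\begin{lemma}\label{small}
Let $(w,\zeta)$ be a solution on $D$ with $[w]_D\le\delta\le1$ and $[\zeta]_D\le\delta^2$. Then $w=h+b$ on $\frac12D$, with $h$ holomorphic and
\[
[b]^p_{D/2}+\fint_{D/2}|b|^p\le C\delta^{2p}.
\]
\end{lemma}
\begin{proof}
Let $D=B_1$ and $T=\chi w_{\bar z}$. By \eqref{q1} and (A1),
\[
t|T*\varphi_t(x)|\le C\big(\delta\,\omega_8(w,B(x,t))+\omega_8(\zeta,B(x,t))\big).
\]
So $\|T\|_{B^{s-1}_{p,p}}\le C\delta^2$ by (A2) and (A4). Take $b=\frac1{\pi z}*T$.
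\end{proof}

\section{Large conformal factors: Proof of Propositions~\ref{key} and~\ref{harnack}}
\begin{proof}[Proof of Proposition~\ref{key}]
Let $D=B_1$, $\delta=\sqrt a$ and $d(x)=1-|x|$. On $\overline{B_1}$ define
\[
\rho(x):=\max\{r\in[0,d(x)]:\ [w]_{B(x,r)}\le\delta\}.
\]
This function is $1$-Lipschitz, and $[w]_{B(x,\rho(x))}=\delta$ whenever $\rho(x)<d(x)$. By absolute continuity of the integral, $\rho\ge\min\{d,r_0\}$ for some $r_0>0$ depending on $w$. Hence
\[
X:=\|d^3/\rho\|_{L^4(B_1)}<\infty.
\]
Our aim is to bound $X$ in terms of $L$. We smooth $w$ at the scale $\rho$ by setting
\[
W(x):=(w*\varphi_{\rho(x)/8})(x),\qquad g:=w-W.
\]

\emph{Step 1: $W$ is almost holomorphic.} Fix $x$ and put $r=\rho(x)$. Lemma~\ref{small} gives $w=h_x+b$ on $B(x,r/2)$. For $y\in B(x,r/4)$ we have $\frac34r\le\rho(y)\le\frac54r$, so $B(y,\rho(y)/8)\subset B(x,r/2)$. Radial mollifiers of any radius reproduce holomorphic functions. Thus on $B(x,r/4)$,
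\[
W=h_x+\tilde b,\qquad\tilde b(y):=(b*\varphi_{\rho(y)/8})(y),\qquad|\tilde b|+r|\nabla\tilde b|\le C\delta^2.
\]
In particular $W$ is locally Lipschitz. Since $g=b-\tilde b$ on this disc,
\begin{equation}\label{Wg}
|W_{\bar z}|\le C\frac{\delta^2}\rho\ \text{ a.e.},\qquad[g]^p_{B(x,\rho(x)/4)}+\fint_{B(x,\rho(x)/4)}|g|^p\le C\delta^{2p}.
\end{equation}

\emph{Step 2: the remainder.} For $E\subset B_1$ let $E^*=\bigcup_{y\in E}B(y,\rho(y)/10)$. Fubini's theorem and the Lipschitz bound on $\rho$ give, for $G\ge0$,
\[
\int_EG\le C\int_{E^*}\Big(\fint_{B(x,\rho(x)/9)}G\Big)dx.
\]
With $G=|g|$ we obtain $\|g\|_{L^1(B_1)}\le C\delta^2$. Next take
\[
G(y)=\frac{|g(y)|^p}{\rho(y)^2}+\int_{B(y,\rho(y)/10)}\frac{|g(y)-g(y')|^p}{|y-y'|^4}\,dy'.
\]
If $|y-y'|\ge\rho(y)/10$, then also $|y-y'|\ge\rho(y')/11$. Therefore $[g]_E^p\le C\int_EG$, and \eqref{Wg} yields
\begin{equation}\label{gE}
[g]_E^p\le C\delta^{2p}\int_{E^*}\rho^{-2}.
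\end{equation}

\emph{Step 3: $\nabla W$ is large where $\rho$ is small.} Suppose that $\rho(x)<d(x)/16$. Let $y$ minimize $\rho(y)+|y-x|/8$ over $\overline{B_1}$, and put $E=B(y,\rho(y))$. Then
\[
8\rho(y)+|y-x|\le8\rho(x)<d(x)/2.
\]
Hence $0<\rho(y)<d(y)$, $[w]_E=\delta$ and $E\subset B(x,8\rho(x))$. By minimality, $\rho\ge\frac34\rho(y)$ on $2E\supset E^*$. So \eqref{gE} gives $[g]_E\le C\delta^2\le\delta/2$ if $a_0$ is small. Thus $[W]_E\ge\delta/2$, and by (A1),
\[
\int_{B(x,8\rho(x))}|\nabla W|^2\ge c\delta^2.
\]
On this disc $d\ge d(x)/2$. With the Hardy--Littlewood maximal function $\mathcal M$, we conclude that on all of $B_1$
\[
\frac{d^3}\rho\le16+\frac C\delta\Big(\mathcal M\big(1_{B_1}d^6|\nabla W|^2\big)\Big)^{1/2}.
\]
The maximal theorem in $L^2$ gives
\begin{equation}\label{X}
X\le C+C\delta^{-1}\|d^3\nabla W\|_{L^4(B_1)}.
\end{equation}

\emph{Step 4: absorption.} Let $c_0=(\Re w)_{B_1}$. On a disc $D'\Subset B_1$ of radius $r$, split $W$ into the Cauchy transform of $1_{D'}W_{\bar z}$ and a holomorphic function. The Calder\'on--Zygmund estimate and the interior estimate for harmonic functions give
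\[
\|\nabla W\|_{L^4(D'/2)}\le C\|W_{\bar z}\|_{L^4(D')}+Cr^{-5/2}\|\Re W-c_0\|_{L^1(D')}.
\]
Multiply by $r^3$ and sum the fourth powers over a Whitney covering of $B_1$. By \eqref{Wg} and Step 2,
\[
\|d^3\nabla W\|_{L^4(B_1)}\le C\delta^2X+C(L+\delta^2).
\]
Inserting this into \eqref{X} gives $X\le C\delta X+C(1+L/\delta)$. As $X$ is finite, for small $a_0$ we obtain $X\le C(1+L/\delta)$.

Let $\beta=\frac1{\pi z}*(1_{B_{1/2}}W_{\bar z})$ and $h=W-\beta$, which is holomorphic on $B_{1/2}$. By \eqref{Wg} and \eqref{gE},
\[
\|\beta\|_{W^{1,4}(B_{1/2})}+[g]_{B_{1/2}}\le C\delta^2(X+X^{2/p})\le C(a+\sqrt a\,L).
\]
This gives the decomposition. Finally $\|\Re h-c_0\|_{L^1(B_{1/2})}\le C(a+L)$, which bounds $[h]_{B_{1/4}}$ and hence $[w]_{B_{1/4}}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{harnack}]
For a disc $D\subset B_1$ of radius $r$ put
\[
\ell(D)=\log(e/r)\ge1,\qquad M(D)=\ell(D)+\fint_D|\lambda|.
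\]
By Jensen's inequality, $\fint_D\lambda_+\le C\ell(D)$.

Let $8D\subset B_1$, and apply Proposition~\ref{key} on $8D$ with $a=a_1$. On $4D$ we get $\lambda=H+\Re\beta+\Re g$, with $H$ harmonic, $|\beta|\le C\sqrt{a_1}M(8D)$ and $\fint_{4D}|g|\le C$. The classical Harnack inequality, applied to $\sup_{3D}H_+-H$, gives
\[
\sup_{2D}|H|\le C\inf_D|H|+C\fint_{4D}H_+.
\]
So there is $C_1\ge1$, independent of $a_1$, such that for $E\subset D$
\begin{equation}\label{M}
M(2D)\le C_1\Big(\fint_E|\lambda|+\frac{|D|}{|E|}+\ell(D)+\sqrt{a_1}\,M(8D)\Big).
\end{equation}
We claim that for small $a_1$,
\begin{equation}\label{dbl}
M(2D)\le3C_1M(D)\quad\text{whenever }16D\subset B_1.
\end{equation}
For all sufficiently small discs $[w]_{2D}$ is small, and then $M(2D)\le M(D)+1$ by (A1). So it suffices to pass from radii at most $r$ to radii at most $2r$.

Let $D$ have radius $2r'\le2r$, with $16D\subset B_1$. Every disc $D'$ of radius $r'$ centred in $8D$ satisfies $16D'\subset B_1$, and hence \eqref{dbl}. If two such discs $D',D''$ have centres at distance at most $r'$, then $M(D'')\le4M(2D')\le12C_1M(D')$. A bounded number of these discs cover $8D$, and each is joined to $\frac12D$ by a chain of bounded length. Thus
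\begin{equation}\label{M8}
M(8D)\le C_2M(D),
\end{equation}
with $C_2$ depending only on $C_1$. Choose $a_1$ with $8C_1C_2\sqrt{a_1}\le1$. Then \eqref{M} with $E=D$ gives $M(2D)\le(2C_1+\frac18)M(D)$. This proves \eqref{dbl}, and with it \eqref{M8}, for all $D$ with $16D\subset B_1$.

Take $D=B_{1/16}$. Since $M(D)\le4M(2D)$, the last term on the right of \eqref{M} is at most $\frac12M(2D)$. Absorbing it proves the proposition.
\end{proof}

\section{Isolated singularities: Proof of Proposition~\ref{branch}}\label{s:branch}
After dilating domain and target we may assume $[P]_{B_1}\le\eps_0$ and $\int_{B_1}e^{2\lambda}\le1$. Proposition~\ref{lift} gives \eqref{rep} on $B_{1/2}\setminus\{0\}$, with $\zeta\in W^{s,p}(B_{1/2})$ and $\Re w=\lambda-n\log|z|$. For $j\ge3$ and the annuli $Q_j$ of (A3), put
\[
\alpha_j=[\zeta]_{Q_j},\qquad\mu_j=[w]_{Q_j},\qquad M_j=j+\fint_{Q_j}|\lambda|.
\]
Then $(\alpha_j)\in\ell^p$. We shall show that $(\mu_j)\in\ell^p$.

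We use the following consequence of Corollary~\ref{blow} and (A3). Let $j_k\to\infty$ and $N_k>0$ satisfy $\alpha_{j_k+i}/N_k\to0$ for each $i\in\Z$, and let
\[
v_k(z)=\big(w(2^{-j_k}z)-c_k\big)/N_k.
\]
Assume that $\Re v_k$ is bounded in $L^1_{loc}(\C^*)$ and that $\Im v_k$ has mean zero on $Q_0$. Then a subsequence converges strongly in $W^{s,p}_{loc}(\C^*)$ to a holomorphic function $v$.

\emph{Step 1: $\mu_j\le C2^{j/2}$.} On small discs away from $0$, the pair $(w+n\log z,\zeta)$ is a solution of index $0$. Rescaling $\Phi$ from a disc of radius $r$ to $B_1$ adds $\log r$ to $\lambda$ and preserves the bound on $\int e^{2\lambda}$. Hence Proposition~\ref{harnack}, applied along chains of discs of radius comparable to $2^{-j}$, gives $M_{j\pm1}\le CM_j$ for large $j$. Proposition~\ref{key} then gives $\mu_j\le CM_j$.

Suppose that $2^{-j/2}M_j$ is unbounded. Then there are $j_k\to\infty$ with
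\[
M_{j_k}\ge\sqrt2\,M_{j_k-1},\qquad j_k/M_{j_k}\to0.
\]
Take $N_k=M_{j_k}$ and $c_k$ purely imaginary. Since $\fint_{Q_j}\lambda_+\le Cj$, the limit satisfies $\Re v\le0$ on $\C^*$, so it is constant. Then $M_{j_k+i}/N_k\to|\Re v|$ for each $i$. Thus $M_{j_k-1}/M_{j_k}\to1$, a contradiction.

\emph{Step 2: $(\mu_j)\in\ell^p$.} For a nonnegative sequence $(x_j)_{j\ge3}$ write $x_j^*=\sup_i2^{-3|i-j|/4}x_i$. By Step 1, $\mu_j^*<\infty$. We claim that for some $C$ and all large $j$,
\begin{equation}\label{three}
\mu_j\le\tfrac12\mu_j^*+C\alpha_j^*.
\end{equation}
Otherwise there are $j_k\to\infty$ with $\mu_{j_k}>\frac12\mu_{j_k}^*+k\alpha_{j_k}^*$. Take $N_k=\mu_{j_k}$, and let $c_k$ be the mean of $w$ over $Q_{j_k}$. Then $[v_k]_{Q_i}\le2^{1+3|i|/4}$. So the limit satisfies $\fint_{Q_i}|v|\le C2^{3|i|/4}$ for all $i\in\Z$, and its Laurent series reduces to a constant. This contradicts $[v]_{Q_0}=1$, which holds by strong convergence.

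Since $x^{**}=x^*$, \eqref{three} implies $\mu_j^*\le\frac12\mu_j^*+C\alpha_j^*+C'2^{-3j/4}$ for all $j$. As $\alpha^*\in\ell^p$, we get $\mu\in\ell^p$. By (A3), $w\in W^{s,p}(B_{1/8})$.

\emph{Step 3: conclusion.} By (A1), $e^{\pm w}\in L^q(B_{1/8})$ for all $q<\infty$. There are cutoff functions vanishing near $0$ which tend to $1$ in $W^{1,3/2}$, so \eqref{eq} extends across the origin. Proposition~\ref{double} gives $\Re w\in W^{2s,1/s}$ near $0$.

Since $|z|^n=e^\lambda e^{-\Re w}\in L^1(B_{1/8})$, we have $n\ge-1$. For each $R$, the seminorms of $w$ and $\zeta$ on $B_{Rr}$ tend to $0$ with $r$. By (A1), along a subsequence,
\[
\sqrt2\,\partial_z\frac{\Phi(rz)}{H(r)}=z^ne^{w(rz)-(\Re w)_{B_r}}\zeta(rz)\to z^n\zeta_\infty\quad\text{in }L^4_{loc}(\C^*),
\]
with $\zeta_\infty\in\V$. So $z^n\zeta_\infty$ is the $z$-derivative of a single-valued real map on $\C^*$, and $\Re\oint_{|z|=1}z^n\zeta_\infty\,dz=0$. As $\Im\zeta_\infty\ne0$, this excludes $n=-1$.

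For $n\ge0$ the convergence holds in $L^4_{loc}(\C)$, which gives \eqref{tangent}. The conformal factors converge by (A1). Finally $H(r)\le Cr^{n+1/2}$, by Jensen's inequality and $e^w\in L^4$. \qed

\section{Examples: Proof of Theorem~\ref{sharp}}\label{s:ex}
Fix a nonzero $\gamma\in C_c^\infty((-2,-1))$ with $0\le\gamma\le1$. For $0<\tau\le1$ put
\[
\ell_\tau(t)=\int_t^0(1-\cos\tau\gamma),\qquad R(t)=e^{t+\ell_\tau(t)},\qquad Z(t)=-\int_t^0R\sin\tau\gamma.
\]
Then $R'^2+Z'^2=R^2$. Hence $\Theta_\tau(e^{t+i\vartheta})=(R(t)e^{i\vartheta},Z(t))$ is conformal, with conformal factor $\ell_\tau(\log|z|)\ge0$. Its image is a graph of slope at most $\tan\tau$, and its tangent plane satisfies $|P-P_0|+|\nabla P|\le C\tau$, where $P_0$ is horizontal. For $|z|\ge e^{-1}$ it equals $(z,0)$. For $|z|\le e^{-2}$ it is a horizontal similarity with conformal factor comparable to $\tau^2$.

If $\Phi(z)=\Phi(x)+(c(z-x),0)$ on $B(x,r)$ with $c>0$, we may replace $\Phi$ there by $\Phi(x)+cr\,\Theta_\tau((z-x)/r)$. We call this inserting a bump of height $\tau$.

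Choose disjoint discs $U_l\subset B_{1/2}$, $l\ge0$, with radii comparable to $(l+1)^{-2}$, and a small $\tau>0$. Starting from the map $(z,0)$, insert the following bumps.
\begin{itemize}
\item In $U_0$, insert bumps of height $\tau i^{-1/2}$ on the nested discs $e^{-3i}U_0$, $i\ge1$.
\item In $U_l$, $l\ge1$, insert bumps of height $\tau_l=\tau l^{-1}2^{-ls}$ on $4^l$ disjoint discs of radius $r_l=cl^{-2}2^{-l}$.
\end{itemize}
Enumerate the bumps, respecting the nesting, and let $\Phi_k$ be the map after $k$ insertions. It is a smooth conformal parametrization of a graph over $\overline{B_1}$ with bounded slope. So $\Phi_k$ is bounded in $W^{1,2}$. Near almost every point the sequence is eventually constant, and thus it converges weakly to a nonconstant map $\Phi$.

The annuli $\{e^{-3}r<|z-x|<r\}$ belonging to the bumps are disjoint, and $P_k=P_0$ outside the smaller annuli $\{e^{-2}r\le|z-x|\le e^{-1}r\}$. Pairs of points in the same large annulus contribute to $[P_k]^p$ at most $C$ times the $p$-th power of the height. The other pairs contribute at most $C\sum r^{-2}\int|P_k-P_0|^p$, where each integral is over the corresponding small annulus. Since $p>2$,
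\[
[P_k]^p_{B_1}\le C\tau^p\Big(\sum_ii^{-p/2}+\sum_ll^{-p}\Big)\le C\tau^p.
\]
This is as small as we wish. Since $\sum i^{-1}=\infty$, the conformal factor $\lambda$ of $\Phi$ tends to $\infty$ at the centre of $U_0$.

Finally, suppose that $\lambda\in W^{\sigma,1}(B_{1/2})$ with $\sigma>2s$. We may assume $\sigma<2$ and $\sigma\ne1$. On each of the $4^l$ discs in $U_l$, the $L^1$-distance of $\lambda$ from the affine functions is at least $cr_l^2\tau_l^2$. Summing the fractional Poincar\'e inequality over these discs gives
\[
c\tau^2l^{-6}2^{-2sl}\le4^lr_l^2\tau_l^2\le Cr_l^\sigma\|\lambda\|_{W^{\sigma,1}(B_{1/2})}\le C2^{-\sigma l}.
\]
This fails for large $l$. \qed

\appendix
\section{Facts on fractional Sobolev spaces}
Recall that $sp=2$, and let $1\le q<\infty$.

\smallskip\noindent\textbf{(A1)} For a disc $D$,
\[
\omega_q(f,D)\le C_q[f]_D,\qquad[f]_D\le C\|\nabla f\|_{L^2(D)},
\]
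and $W^{s,p}(D)$ embeds compactly into $L^q(D)$. If $[f]_D\le A$, then $\fint_De^{q|f-f_D|}\le C(q,A)$. The last statement follows from the embedding of $W^{s,p}$ into $\exp L^{p/(p-1)}$, see \cite{Pe}. All of this also holds for the annuli $Q_j$ below.

\smallskip\noindent\textbf{(A2)} For a disc $D$,
\[
c\,[f]^p_{D/8}\le\iint_{\{(x,t):\,B(x,t)\subset D\}}\omega_q(f,B(x,t))^p\,\frac{dx\,dt}{t^3}\le C_q[f]_D^p.
\]
This is the local form of the characterization of Besov spaces by mean oscillations \cite{Do}. For the upper bound, apply the Sobolev--Poincar\'e inequality for $W^{s',p}\subset L^q$, with $s'<s$, on each $B(x,t)$, and use Fubini's theorem. For the lower bound, telescope the means at Lebesgue points and use Hardy's inequality.

\smallskip\noindent\textbf{(A3)} Let a compact connected set $E$ be covered by finitely many open discs $D_i$ which meet it. Then $[f]_E$ and all differences $|f_{D_i}-f_{D_j}|$ are at most $C\sum_i[f]_{D_i}$, where $C$ depends only on the configuration up to similarity. This follows from (A1) along chains of discs.

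For $Q_j=\{2^{-j-1}<|z|<2^{-j+1}\}$ we have
\[
[f]^p_{B(0,2^{-J})}\le C\sum_{j\ge J}[f]^p_{Q_j}.
\]
Indeed, pairs with $|x|\approx2^{-i}$ and $|y|\approx2^{-j}$, $j\ge i$, contribute at most $C4^{i-j}(\sum_{l=i}^j[f]_{Q_l})^p$. One sums these terms using H\"older's inequality.

\smallskip\noindent\textbf{(A4)} Let $T$ be a distribution supported in $B_1$, and let $q>1$, $\sigma>0$. Then
\[
\|T\|^q_{B^{-\sigma}_{q,q}}\le C\int_0^{1/8}t^{\sigma q}\|T*\varphi_t\|_{L^q}^q\,\frac{dt}t.
\]
The convolutions of $T$ with the fundamental solutions of $\partial_{\bar z}$ and $\Delta$ are bounded by $C\|T\|_{B^{-\sigma}_{q,q}}$ in $B^{1-\sigma}_{q,q}(B_1)$ and $B^{2-\sigma}_{q,q}(B_1)$, respectively. Also $B^s_{p,p}=W^{s,p}$ and $B^{2s}_{1/s,1/s}=W^{2s,1/s}$, including the case $s=\frac12$. See \cite{Tr}.

\smallskip\noindent\textbf{(A5)} On a disc, every integer-valued function in $W^{s,p}$ is constant, and every map in $W^{s,p}$ with values in the unit circle equals $e^{i\vartheta}$ for some real $\vartheta\in W^{s,p}$. See \cite{BBM}.

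\end{document}
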